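\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[Slits and $\bar{\lambda}_1$-maximizing metrics]{Existence of $\bar\lambda_1$-maximizing metrics on closed surfaces by regluing a slit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Karpukhin, Petrides and Stern that the supremum $\Lambda_1(M)$ of the area-normalized first Laplace eigenvalue strictly increases when a cross-cap or a handle is attached to a closed surface $M$. By the criteria of Petrides and Matthiesen--Siffert, it follows that the supremum is always attained. The test metric is obtained by regluing a slit of length $2\eps$ and slightly deforming the metric nearby: the area grows by $c\eps^2$, while the eigenvalue drops by at most $C\eps^4$. The estimates are linear, cover cross-caps and handles at once, and hold for every eigenvalue.
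\end{abstract}

\maketitle

\section{Introduction}

For a closed, connected Riemannian surface $(M,g)$, write $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of $\Delta_g=d_g^*d$, and set
$$
\bar\lambda_k(M,g):=\lambda_k(M,g)\area(M,g),\qquad \Lambda_k(M):=\sup_g\bar\lambda_k(M,g),
$$
where $g$ ranges over smooth metrics. Hersch~\cite{Hersch} showed that the round metric attains $\Lambda_1(\Sph^2)$, and $\Lambda_1(M)$ is finite for every $M$~\cite{YangYau,LiYau,Kar}. Much of the interest in maximizers comes from Nadirashvili's discovery~\cite{Nad} that they give rise to minimal surfaces in spheres.

Their existence is known to follow from strict inequalities between the suprema for different topologies. Let $\Sigma_\gamma$ be the sphere with $\gamma$ handles and $N_\delta$ the sphere with $\delta$ cross-caps, so that $\Sigma_0=N_0=\Sph^2$.

\begin{theorem}[Petrides~\cite{Pet14}, Matthiesen--Siffert~\cite{MS}]\label{criterion}
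Assume that either
\begin{enumerate}
\item $M=\Sigma_\gamma$ with $\gamma\geq1$, and $\Lambda_1(M)>\Lambda_1(\Sigma_{\gamma-1})$; or
\item $M=N_\delta$ with $\delta\geq 1$, and $\Lambda_1(M)>\max\{\Lambda_1(N_{\delta-1}),\Lambda_1(\Sigma_{\lfloor(\delta-1)/2\rfloor})\}$.
\end{enumerate}
Then $\Lambda_1(M)$ is attained by a metric $\rho h$, where $h$ is a smooth metric and $\rho\geq0$ is a smooth function with finitely many zeros, which are conical singularities.
\end{theorem}

The difficulty is to verify these hypotheses. The weak inequalities come from standard gluing arguments~\cite{CES}. Matthiesen and Siffert sought strict ones by attaching thin handles and cross-caps and estimating the eigenvalue directly. This works under symmetry assumptions~\cite{MSsharp}, but the general argument of~\cite{MShandle} has a gap, as reported in~\cite{Pet24,KPS}.

Later progress came from indirect arguments, beginning with the work of Karpukhin, Kusner, McGrath and Stern~\cite{KKMS}, who showed that failure of the strict inequality produces sphere-valued eigenmaps with special properties. Petrides~\cite{Pet24} combined this idea with Ekeland's variational principle to settle the orientable case. Karpukhin, Petrides and Stern then obtained the full result.

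\begin{theorem}[Karpukhin--Petrides--Stern~\cite{KPS}]\label{main}
Every closed surface $M$ satisfies
\begin{equation}\label{strict}
\Lambda_1(M\#\RP^2)>\Lambda_1(M)\quad\text{and}\quad\Lambda_1(M\#\T^2)>\Lambda_1(M),
\end{equation}
and carries a $\bar\lambda_1$-maximizing metric that is smooth away from finitely many conical singularities.
\end{theorem}

The proof in~\cite{KPS} rests on the min-max theory for sphere-valued maps of~\cite{KS}. Using extension operators and a bootstrap, developed separately for cross-caps and for handles, it derives from the failure of \eqref{strict} a sphere-valued eigenmap $\Phi$ with $d\Phi(p)=0$ at the point of attachment, which is incompatible with $|d\Phi|^2=\lambda_1$.

In this paper we prove Theorem~\ref{main} by exhibiting a test metric. In isothermal coordinates $(x,y)$ centered at $p$, cut $M$ along $[-\eps,\eps]\times\{0\}$. Regluing the two banks after a flip attaches a cross-cap; regluing them after exchanging the two halves of one bank attaches a handle. The area is unchanged, and every function on the new surface has the same mean on both banks. Because of this, an eigenfunction $\phi$ can lower its energy by only $O(\eps^4)$ by jumping across the slit, whereas adapting it to the new gluing costs a definite multiple of $\eps^2\phi_x(p)^2$. A deformation of the metric away from the slit cancels this cost on the whole eigenspace, and in exchange increases the area by a multiple of $\eps^2$.

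The analysis needs only Green's formula and the standard Sobolev, trace and elliptic estimates. No min-max theory, harmonic maps or extension operators appear in it. Theorem~\ref{criterion} and Hersch's theorem are quoted in the final induction, exactly as they are in~\cite{KPS}.

Several ideas are borrowed. That the derivative of eigenfunctions at the point of attachment is the decisive quantity was recognized in~\cite{Pet24,KPS}, and the use of non-conformal variations to make one directional derivative suffice comes from~\cite{Pet24}. Our deformation is a constructive counterpart of the identity $2|\Phi_x|^2=\lambda_1|\partial_x|_g^2$ for the conformal eigenmaps of~\cite{Nad,EI}. Regluing slits is a standard operation on flat surfaces, see e.g.~\cite{EMZ}, and the way we exploit jumps of mean zero is familiar from nonconforming finite elements~\cite{CR}.

Nothing in the construction is special to $\lambda_1$, so we present it for $\lambda_k$. In particular, $\Lambda_k(M\#\RP^2)>\Lambda_k(M)$ whenever $\Lambda_k(M)$ is attained by a metric of the type in Theorem~\ref{criterion}. This confirms in part an expectation stated in~\cite{KPS}; we make no claim when $\Lambda_k(M)$ is not attained.

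\section{Metrics on connected sums from reglued slits}\label{glue}

All closed surfaces are assumed connected. Call a metric $g$ on $M$ \emph{admissible} if $g=\rho h$, where $h$ is a smooth metric and $\rho\in L^\infty(M)$ is positive almost everywhere. The Dirichlet energy of $g$ is that of $h$. By the Poincar\'e inequality, $\int(|du|_g^2+u^2)\,dA_g$ is comparable to $\|u\|_{W^{1,2}(M)}^2$, and the inclusion $W^{1,2}(M)\subset L^2(M,g)$ is compact with dense image. Hence $L^2(M,g)$ has an orthonormal basis of eigenfunctions $\phi_0,\phi_1,\ldots$, which satisfy $\Delta_h\phi_j=\lambda_j\rho\phi_j$ and so lie in $W^{2,2}(M)$. As usual, $\lambda_k(M,g)\geq\ell$ if and only if $\int|du|_g^2\,dA_g\geq\ell\int u^2\,dA_g$ on some subspace of $W^{1,2}(M)$ of codimension at most $k$.

It is well known that such metrics may serve as test metrics.

\begin{lemma}\label{approx}
If $g$ is admissible and $k\geq1$, then $\bar\lambda_k(M,g)\leq\Lambda_k(M)$.
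\end{lemma}

\begin{proof}
Choose smooth positive functions $\rho_j\to\rho$ in $L^2(M,h)$. If $u$ is orthogonal to $\phi_0,\ldots,\phi_{k-1}$ in $L^2(M,g)$, then $\|u\|_{L^4(M,h)}\leq C\|du\|_{L^2}$ by the Sobolev inequality, and therefore
$$
\int_M u^2\rho_j\,dA_h\leq\left(\lambda_k(M,g)^{-1}+C^2\|\rho_j-\rho\|_{L^2(M,h)}\right)\|du\|_{L^2}^2.
$$
Thus $\liminf_j\lambda_k(M,\rho_jh)\geq\lambda_k(M,g)$, and the areas converge.
\end{proof}

Suppose now that the admissible metric $g$ is a smooth Riemannian metric on some nonempty open set. In this set choose an isothermal chart, identified with the unit disk $D\subset\R^2$, so that
$$
g=f\,(dx^2+dy^2)\quad\text{on }D,\qquad 0<f\in C^\infty(\overline D).
$$
For $0<\eps<\frac12$, cut $M$ along $I=[-\eps,\eps]\times\{0\}$, and glue the point $x$ of the upper bank to the point $\tau(x)$ of the lower bank, where
\begin{equation}\label{tau}
\tau(x)=-x\qquad\text{or}\qquad\tau(x)=x-\eps\sgn x.
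\end{equation}
In the second case, the gluing of each half of the bank is extended to its endpoints by continuity. The cut surface is homeomorphic to $M$ with an open disk removed, and its boundary is identified according to the word $aa$ or $aba^{-1}b^{-1}$, respectively. The result is therefore
$$
M'\approx M\#\RP^2\qquad\text{or}\qquad M'\approx M\#\T^2.
$$

Since $\tau$ is a piecewise isometry, the flat metric $dx^2+dy^2$ extends smoothly across the glued edges. Their endpoints become a single cone point of angle $2\pi m$, with $m=2$ or $m=3$ respectively, near which the flat metric is $m^2|\zeta|^{2m-2}|d\zeta|^2$ in a suitable complex coordinate $\zeta$. We give $M'$ the smooth structure determined by these charts. As $f$ is bounded, any admissible metric $\tilde g$ on $M$ that agrees with $g$ near $I$ induces an admissible metric $\tilde g'$ on $M'$ of the same area.

For $w\in W^{1,2}(M\setminus I)$, let $w_\pm\in L^2(I)$ be its traces from the half-disks $B_\pm=\{x^2+y^2<\eps^2,\ \pm y>0\}$. A function $u\in W^{1,2}(M')$ can be viewed as an element of $W^{1,2}(M\setminus I)$ with
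\begin{equation}\label{match}
u_+=u_-\circ\tau,
\end{equation}
and its energy and $L^2$ norm for $\tilde g'$ are those computed on $(M\setminus I,\tilde g)$. From here on we use only two properties shared by the maps \eqref{tau}:
\begin{equation}\label{tau.props}
\tau\text{ preserves Lebesgue measure on }I,\qquad\int_I(\tau(x)-x)^2\,dx\geq\eps^3.
\end{equation}

\section{Attaching cross-caps and handles}

This section establishes the following gap result.

\begin{theorem}\label{gap}
Let $g$ be an admissible metric on a closed surface $M$ which is a smooth Riemannian metric on some nonempty open set. Let $M'$ be $M\#\RP^2$ or $M\#\T^2$. Then $\bar\lambda_k(M,g)<\Lambda_k(M')$ for every $k\geq1$.
\end{theorem}

Fix $g$, $k$ and a chart $D$ as in Section~\ref{glue}, and put $\lambda:=\lambda_k(M,g)>0$. Constants below may depend on these data, but not on $\eps$. In view of Lemma~\ref{approx}, Theorem~\ref{gap} follows by taking $\eps$ small in the next statement.

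\begin{proposition}\label{test}
There are constants $c,C>0$ such that, for all sufficiently small $\eps>0$, the surface $M'$ carries an admissible metric $g'$ with
$$
\area(M',g')=\area(M,g)+c\eps^2,\qquad\lambda_k(M',g')\geq\lambda-C\eps^4.
$$
\end{proposition}

Let $E$ be the $\lambda$-eigenspace of $(M,g)$. It is finite-dimensional, and its elements are smooth on $D$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm on $(M\setminus I,g)$, and $\|u\|_1^2:=\|u\|^2+\|du\|^2$. For an admissible metric $\tilde g$ on $M$ and $u,v\in W^{1,2}(M\setminus I)$, set
$$
Q_{\tilde g}(u,v):=\int_{M\setminus I}\big(\tilde g(du,dv)-\lambda uv\big)\,dA_{\tilde g},\qquad Q_{\tilde g}(u):=Q_{\tilde g}(u,u).
$$
Note that $Q_g(\phi)=0$ for $\phi\in E$.

\subsection{A deformation that adds area}

The first ingredient concerns $M$ alone and does not involve $\eps$.

\begin{lemma}\label{deform}
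There is a family of admissible metrics $g_t$ on $M$, defined for small $|t|$, with $g_0=g$ and the following properties. It is smooth in $(t,x,y)$ on $D$, agrees with $g$ outside a fixed compact subset of $D\setminus\{0\}$, and satisfies
$$
\area(M,g_t)=\area(M,g)+tf(0),\qquad Q_{g_t}(\phi)=-2t\,\phi_x(0)^2+O(t^2),
$$
uniformly over $\phi\in E$ with $\|\phi\|\leq1$.
\end{lemma}

\begin{proof}
The function $f$ and the functions $\phi_x^2$, $\phi\in E$, span a finite-dimensional space $V\subset C^\infty(D)$. The functionals $F\mapsto\int_D\eta F\,dx\,dy$ with $\eta\in C_c^\infty(D\setminus\{0\})$ form a subspace of $V^*$. No nonzero $F\in V$ is annihilated by all of them, so this subspace is all of $V^*$. We may therefore fix $\eta\in C_c^\infty(D\setminus\{0\})$, possibly changing sign, with
\begin{equation}\label{eta}
\int_D\eta F\,dx\,dy=F(0)\quad\text{for all }F\in V.
\end{equation}
Let $g_t=g$ outside $D$, and on $D$ define
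$$
g_t:=f_t\,(e^{t\eta}dx^2+e^{-t\eta}dy^2),\qquad f_t:=f+t\Big(f\eta+\frac{\eta_{xx}+\eta_{yy}}{2\lambda}\Big).
$$
For small $|t|$ we have $f_t>0$. Since $dA_{g_t}=f_t\,dx\,dy$, the area formula follows from \eqref{eta} with $F=f$.

For $\phi\in E$, the integrand of $Q_{g_t}(\phi)$ on $D$ is $(e^{-t\eta}\phi_x^2+e^{t\eta}\phi_y^2-\lambda f_t\phi^2)\,dx\,dy$. Differentiating in $t$ and integrating by parts gives
$$
\frac{d}{dt}\Big|_{t=0}Q_{g_t}(\phi)=\int_D\eta\Big(\phi_y^2-\phi_x^2-\lambda f\phi^2-\tfrac12(\partial_x^2+\partial_y^2)(\phi^2)\Big)\,dx\,dy.
$$
By the eigenvalue equation, $\frac12(\partial_x^2+\partial_y^2)(\phi^2)=\phi_x^2+\phi_y^2-\lambda f\phi^2$. The derivative is thus $-2\int_D\eta\phi_x^2\,dx\,dy=-2\phi_x(0)^2$, and Taylor's formula finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{test}}

The second ingredient says that the reglued slit supplies the term lost in Lemma~\ref{deform}. Consider the subspace
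$$
W:=\{u\in W^{1,2}(M')\mid\langle u,\phi_j\rangle=0\text{ for }0\leq j<k\},
$$
of codimension at most $k$, where the $\phi_j$ are the eigenfunctions of $(M,g)$.

\begin{lemma}\label{slit}
There are constants $\alpha,C>0$ such that the following holds for all sufficiently small $\eps$. Let $u\in W$ with $\|u\|=1$, and write $u=\phi+w$, where $\phi$ is the $L^2(M,g)$-orthogonal projection of $u$ onto $E$. Then
$$
Q_g(u)\geq\alpha\|w\|_1^2+2\alpha\eps^2\phi_x(0)^2-C\eps^4.
$$
\end{lemma}

We first check that the two lemmas give the proposition.

\begin{proof}[Proof of Proposition~\ref{test}]
Take $t=\alpha\eps^2$. For small $\eps$, the metric $g_t$ agrees with $g$ near $I$, so it induces an admissible metric $g'$ on $M'$ of area $\area(M,g)+\alpha f(0)\eps^2$.

Let $u=\phi+w$ be as in Lemma~\ref{slit}, so that $\|\phi\|\leq1$ and $\|\phi\|_1^2\leq1+\lambda$. Comparing integrands shows that the form $R:=Q_{g_t}-Q_g$ satisfies $|R(v_1,v_2)|\leq Ct\|v_1\|_1\|v_2\|_1$, and Lemma~\ref{deform} gives
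$$
R(\phi,\phi)=-2\alpha\eps^2\phi_x(0)^2+O(\eps^4).
$$
When we add the estimate of Lemma~\ref{slit}, the terms in $\phi_x(0)^2$ cancel:
\begin{align*}
Q_{g_t}(u)&=Q_g(u)+R(\phi,\phi)+2R(\phi,w)+R(w,w)\\
&\geq(\alpha-C\eps^2)\|w\|_1^2-C\eps^2\|w\|_1-C\eps^4\;\geq\;-C'\eps^4
\end{align*}
for small $\eps$. Moreover, $\int u^2\,dA_{g_t}\geq1-Ct\geq\frac12$. The Rayleigh quotient of $(M',g')$ is therefore at least $\lambda-2C'\eps^4$ on $W$, and so is $\lambda_k(M',g')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slit}]
By \eqref{match} and \eqref{tau.props}, the traces $u_+$ and $u_-$ have the same mean on $I$. Since $\phi$ is continuous across $I$, the traces $w_\pm$ also have a common mean $\bar w$. The trace and Poincar\'e inequalities on the unit half-disk, rescaled to $B_\pm$, give $\|w_\pm-\bar w\|_{L^2(I)}\leq C\sqrt\eps\,\|dw\|$. As $\tau$ preserves measure, it follows that
\begin{equation}\label{jump}
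\|w_+-w_-\|_{L^2(I)}+\|w_+-w_-\circ\tau\|_{L^2(I)}\leq C\sqrt\eps\,\|dw\|.
\end{equation}

Let $\psi\in W^{2,2}(M)$ with $\Delta_g\psi\in L^2(M,g)$. Apply Green's formula on $B_+$, on $B_-$ and on the complement of their closures. The boundary terms on the circle cancel, leaving
$$
\langle d\psi,dw\rangle-\langle\Delta_g\psi,w\rangle=-\int_I\psi_y\,(w_+-w_-)\,dx.
$$
The jump $w_+-w_-$ has mean zero, so any constant $b$ may be subtracted from $\psi_y$ here. By \eqref{jump},
\begin{equation}\label{green}
\big|\langle d\psi,dw\rangle-\langle\Delta_g\psi,w\rangle\big|\leq C\sqrt\eps\,\|\psi_y-b\|_{L^2(I)}\|dw\|.
\end{equation}
We apply this inequality twice.

First, let $\mu$ be the smallest eigenvalue of $(M,g)$ greater than $\lambda$. By construction, $w$ is orthogonal to all eigenfunctions with eigenvalue at most $\lambda$. Hence $\psi:=\sum_{\lambda_j\geq\mu}\lambda_j^{-1}\langle w,\phi_j\rangle\phi_j$ solves $\Delta_g\psi=w$ on $M$, with $\|\psi\|\leq\mu^{-1}\|w\|$ and $\|d\psi\|\leq\mu^{-1/2}\|w\|$. Writing $g=\rho h$, the equation reads $\Delta_h\psi=\rho w$ with $\rho$ bounded. The trace inequality for the fixed segment $[-\frac12,\frac12]\times\{0\}$ and the elliptic estimate on $(M,h)$ therefore give
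$$
\|\psi_y\|_{L^2(I)}\leq C\|\psi\|_{W^{2,2}(M)}\leq C'\|w\|.
$$
Now \eqref{green} with $b=0$ yields $\|w\|^2\leq(\mu^{-1/2}+C\sqrt\eps)\|w\|\,\|dw\|$. Since $\lambda<\mu$, there is $\beta>0$ such that, for all small $\eps$,
$$
Q_g(w)=\|dw\|^2-\lambda\|w\|^2\geq2\beta\|w\|_1^2.
$$

Second, take $\psi=\phi$ and $b=\phi_y(0)$. Because $\|\phi\|\leq1$ and $\dim E<\infty$, the second derivatives of $\phi$ are uniformly bounded on $I$. Thus $\|\phi_y-b\|_{L^2(I)}\leq C\eps^{3/2}$, and \eqref{green} becomes $|Q_g(\phi,w)|\leq C\eps^2\|dw\|$. Using $Q_g(\phi)=0$, we obtain
\begin{equation}\label{coercive}
Q_g(u)=Q_g(w)+2Q_g(\phi,w)\geq\beta\|w\|_1^2-C\eps^4.
\end{equation}

Finally, the gluing condition \eqref{match} and Taylor's formula give
$$
w_+(x)-w_-(\tau(x))=\phi(\tau(x),0)-\phi(x,0)=\phi_x(0)(\tau(x)-x)+O(\eps^2)
$$
for almost every $x\in[-\eps,\eps]$. Taking $L^2(I)$ norms and using \eqref{tau.props} and \eqref{jump}, we find $\eps^{3/2}|\phi_x(0)|\leq C\sqrt\eps\,\|dw\|+C\eps^{5/2}$. Consequently,
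$$
\|w\|_1^2+2\eps^2\phi_x(0)^2\leq C_1\big(\|w\|_1^2+\eps^4\big)
$$
for some constant $C_1$. Together with \eqref{coercive}, this proves the lemma with $\alpha=\beta/C_1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We conclude with the usual induction, as in~\cite{Pet24,KPS}. By a \emph{maximizer} we mean a metric of the type described in Theorem~\ref{criterion} that attains $\Lambda_1$. Theorem~\ref{gap} applies to such a metric, so \eqref{strict} holds for every surface that has a maximizer. It remains to show that every closed surface $M$ has one.

The sphere does, by~\cite{Hersch}. Let $M\not\approx\Sph^2$, and assume that all surfaces of larger Euler characteristic have maximizers, and hence satisfy \eqref{strict}. If $M=\Sigma_\gamma\approx\Sigma_{\gamma-1}\#\T^2$, then $\Lambda_1(M)>\Lambda_1(\Sigma_{\gamma-1})$. If $M=N_\delta\approx N_{\delta-1}\#\RP^2$, then $\Lambda_1(M)>\Lambda_1(N_{\delta-1})$. In the latter case, put $\gamma=\lfloor(\delta-1)/2\rfloor$. The surface $\Sigma_\gamma\#\RP^2\approx N_{2\gamma+1}$ is either $N_\delta$ or $N_{\delta-1}$, so we also have
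$$
\Lambda_1(\Sigma_\gamma)<\Lambda_1(N_{2\gamma+1})\leq\Lambda_1(M).
$$
In both cases Theorem~\ref{criterion} provides a maximizer on $M$, which completes the induction. \qed

\end{document}
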